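\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Testing vs Estimation under Symmetry:\\ Triple Transitivity is the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

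\begin{abstract}
In the Huge Object model, a property that is invariant under all permutations of the indices, and is testable with a constant number of queries, also has a constant-query distance estimator [Chakraborty et al., 2024]. With no invariance this is false. We ask how much symmetry is needed.

We prove that invariance under any $3$-transitive group of index permutations is enough, and that invariance under a $2$-transitive group is not. The same threshold holds for ordinary properties of strings. The counterexample is affine-invariant over a large field, so the estimation theorem of Hatami and Lovett does not extend to fields of growing size.

Behind these results is a criterion that holds for every class of transitive groups: testing implies estimation for all invariant properties of distributions if and only if invariant local optimization problems over a single string can be estimated.
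\end{abstract}

\tableofcontents

\section{Introduction}

A property test distinguishes inputs that satisfy a property from inputs that are far from it. A distance estimator has the harder job of approximating the distance of every input from the property. For unrestricted properties of strings the two tasks are very different~\cite{FF06}. For dense graphs~\cite{FN07}, and for affine-invariant properties over a fixed prime field~\cite{HL13}, constant-query testability does imply constant-query estimability. What the positive cases have in common is symmetry.

In the \emph{Huge Object model} of Goldreich and Ron~\cite{GR23}, the input is a distribution over $n$-bit strings. An algorithm receives samples, but pays for each bit that it reads, and distances are measured in the Earth Mover's metric. Chakraborty, Fischer, Ghosh, Levi, Mishra and Sen~\cite{CFGLMS24} proved that testing implies estimation in this model for \emph{index-invariant} properties~\cite{CFGMS23}, which are those preserved by all permutations of the $n$ indices. They also observed that the implication fails when no invariance is imposed. These results concern the two extreme groups of symmetries, the full symmetric group and the trivial one. This work is about the groups in between.

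A classical measure of symmetry is the degree of transitivity. A group is \emph{$t$-transitive} if it can map any $t$ distinct indices to any $t$ distinct indices. Index-invariance is the case $t=n$. We show that $t=3$ suffices, although a $3$-transitive group may have fewer than $n^3$ elements, and that $t=2$ does not.

\begin{theorem}[Informal statement of Theorem~\ref{thm:three}]\label{thm:three-informal}
If a property of distributions, or of strings, is invariant under a $3$-transitive group of index permutations and is testable with a constant number of queries, then the distance from it can be estimated with a constant number of queries.
\end{theorem}

\begin{theorem}[Informal statement of Theorem~\ref{thm:two}]
There are properties of distributions, and of strings, that are invariant under a $2$-transitive group and are testable with a constant number of queries, for which distance estimation requires an unbounded number of queries.
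\end{theorem}

Our third result is not tied to any particular degree of transitivity. A \emph{local optimization problem} asks, given a string $F$, for the least rejection probability of a fixed invariant constant-query check of the pair $(F,Z)$, over all auxiliary strings $Z$.

\begin{theorem}[Informal statement of Theorem~\ref{thm:criterion}]
For any class of transitive groups, testing implies estimation for all invariant properties in the Huge Object model if and only if all invariant local optimization problems can be estimated with a constant number of queries.
\end{theorem}

Thus the correlations between the bits of a sample never create an obstacle of their own. For the symmetric group the condition holds because the optimum depends only on the letter frequencies of $F$, so we recover the implication of~\cite{CFGLMS24} with no regularity lemma. The criterion also gives an estimation theorem for affine-invariant properties of \emph{distributions} over functions $\F_p^d\to\zo$, for any fixed prime $p$.

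Theorem~\ref{thm:three-informal} uses the list of $3$-transitive groups, and hence the classification of finite simple groups. For the affine groups on that list our proof gives no explicit query bound.

\subsection{Technical overview}

\subsubsection{The distance as the value of a game}
The distance of $\mu$ from a testable property is close to the minimum, over all distributions $\tau$, of the cost of moving $\mu$ to $\tau$ plus the probability that the test rejects $\tau$. The test sees only small marginals of $\tau$, and on average these can be reproduced by a constant number of strings. Once such strings $Z$ are fixed, finding a cheap $\tau$ with the same marginals is a convex problem. Its dual variable can again be described by a constant number of strings $W$. This expresses the distance in the form
\[
\min_Z\ \max_W\ \E_{x\sim\mu}\ \min_y\ \Lambda(x,y,Z,W),
\]
where $\Lambda$ is a local check. If local optimization problems can be estimated, the three optimizations can be removed one at a time. For the converse, we encode an optimization problem in the one-bit marginals of a distribution, on a scale at which $Z$ is cheap to change and $F$ is expensive.

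\subsubsection{The triply transitive groups}
There are three infinite families to consider. The alternating and symmetric groups are immediate. For the groups of the projective line, we show that the image of any fixed tuple of distinct points looks, to any string, like a tuple of independent points. The reason is that an exception would have to be additively structured in two different coordinate charts, which Weil's bound forbids. For the affine groups, we lift an optimal auxiliary string from a random subspace to the whole space by extending a group of high-rank polynomials.

\subsubsection{Why double transitivity is not enough}
A quadratic form $\Tr(\theta x^{1+2^i})$ over $\F_{2^d}$ reveals, to a six-query affine-invariant probe, whether $i$ is divisible by a given prime factor of $d$. If $d$ has many prime factors, then one form stores many locally readable bits, and a second form can store a proof about them. This gives a local optimization problem that computes an inner product. An algorithm that sees only the first form learns only whether certain short vectors are orthogonal, and this says almost nothing about the inner product.

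\subsection{Relation to prior works}

Tolerant testing and distance estimation were introduced in~\cite{PRR06}. Fischer and Fortnow~\cite{FF06} separated them from testing by using PCPs of proximity, and the separation was strengthened in~\cite{BFLR20}. We use their idea of hiding a proof in a cheap part of the input. On the positive side, the theorem of Fischer and Newman~\cite{FN07} was extended to hypergraphs in~\cite{JKKO17}. Its bounds were improved in~\cite{GKS23}, and were recently made polynomial by Carenini and Seth~\cite{CS26}. The penalty formula of Lemma~\ref{lem:penalty} appears in their work for graphs. Each of these positive results, like~\cite{HL13} and~\cite{CFGLMS24}, treats one specific kind of group action. The general study of invariance in testing was promoted in~\cite{KS08,Sud10}.

Estimating local optimization problems is the analogue, for a general group, of the nondeterministic testing theorem of Lov\'asz and Vesztergombi~\cite{LV13}, who also noted that their theorem implies the one of~\cite{FN07}. The new points in our criterion are that this condition on strings suffices for distributions, and that it is also necessary.

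Section~\ref{sec:affine} follows the plan of Hatami and Lovett~\cite{HL13}, and rests on the theorems of Tao and Ziegler~\cite{TZ12}. Its regularization and equidistribution lemmas are variants of those in~\cite{BFHHL13,TiZ20}, and we prove them in the form that we need. Section~\ref{sec:line} uses the closure of dual functions under products, in the spirit of~\cite{GT08}, and a simple form of degree lowering~\cite{Pel19}. Quadratic forms over a field with many incomparable subfields were used in~\cite{BMSS11} to construct symmetric codes that are not locally testable.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:criterion} proves the criterion. Sections~\ref{sec:line} and~\ref{sec:affine} verify it for the families of $3$-transitive groups, and Section~\ref{sec:two} gives the counterexample. Section~\ref{sec:main} assembles the main theorem.

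\section{Preliminaries}\label{sec:prelim}

\subsection{The testing model}

Throughout, $\Omega$ is a set of $n$ indices and $G$ is a group of permutations of $\Omega$. A \emph{string} is a function $F:\Omega\to\Sigma$, where $\Sigma$ is a finite alphabet. We regard a tuple of strings as one string over the product alphabet. The distance $d(F,F')$ between strings is the normalized Hamming distance. The distance $d(\mu,\tau)$ between distributions over $\zo^\Omega$ is the minimum of $\E[d(x,y)]$ over all couplings $(x,y)$ of $\mu$ and $\tau$.

A \emph{distribution property} is a nonempty compact set of distributions over $\zo^\Omega$, and a \emph{string property} is a nonempty subset of $\Sigma^\Omega$. A property $\cP$ is \emph{$G$-invariant} if it is preserved by the maps $x\mapsto x\circ\gamma$ for $\gamma\in G$. The distance of an input from $\cP$ is denoted by $d(\cdot,\cP)$.

An algorithm for a string queries its letters. An algorithm for a distribution draws independent samples and queries their bits. Algorithms may be adaptive, and may depend arbitrarily on $\Omega$, $G$ and $\cP$. We count only queries.

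\begin{definition}[Tests and estimators]
An \emph{$\eps$-test} for $\cP$ accepts members of $\cP$, and rejects inputs at distance more than $\eps$ from $\cP$, with probability at least $2/3$. A \emph{$\delta$-estimator} for a function of the input approximates it to within $\delta$ with probability at least $2/3$. An estimator for $\cP$ is one for $d(\cdot,\cP)$. A sequence of properties is \emph{testable} (\emph{estimable}) if for every $\eps>0$ its members have $\eps$-tests ($\eps$-estimators) with a common bound on the number of queries.
\end{definition}

\subsection{Local functionals and canonical algorithms}

\begin{definition}[Local functional]
A \emph{$k$-local functional} for $G$ is a function on $\Sigma^\Omega$ of the form
\[
\Lambda(F)=\E\big[c(F(\gamma a_1),\ldots,F(\gamma a_k))\big],
\]
where $a\in\Omega^k$ and $c:\Sigma^k\to[0,1]$ have an arbitrary joint distribution, and $\gamma\in G$ is uniform and independent of them. If the alphabet is $\Sigma\times\Gamma$, we write $\Lambda_{\min}(F)=\min_{Z\in\Gamma^\Omega}\Lambda(F,Z)$.
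\end{definition}

Both $\Lambda$ and $\Lambda_{\min}$ are $G$-invariant, and $\Lambda$ has a $\delta$-estimator with $O(k/\delta^2)$ queries. If $G$ is transitive then every $\gamma a_i$ is uniform, so $\Lambda$ is $k$-Lipschitz.

\begin{definition}[Tame class]
A class $\fG$ of permutation groups is \emph{tame} if for all $k,\Sigma,\Gamma$ and $\delta>0$ there is $Q$ with the following property. For every $G\in\fG$ and every $k$-local functional $\Lambda$ for $G$ over $\Sigma\times\Gamma$, the function $\Lambda_{\min}$ has a $\delta$-estimator with $Q$ queries.
\end{definition}

A finite union of tame classes is tame. Groups with bounded $n$ can be ignored, since the whole string can then be read.

\begin{lemma}[Canonical form]\label{lem:canon}
In the following, $k$ and $s$ depend only on $q$, the accuracy parameter and the alphabet size.
\begin{enumerate}
\item If a $G$-invariant function $\Sigma^\Omega\to[0,1]$ has a $\delta$-estimator with $q$ queries, then it is everywhere within $2\delta$ of a $k$-local functional.
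\item If a $G$-invariant property $\cP$ has an $\eps$-test with $q$ queries, then there is a function $\rej$ that is at most $\eps$ on $\cP$, and at least $1-\eps$ at distance more than $\eps$ from $\cP$. For strings, $\rej$ is a $k$-local functional. For distributions, $\rej(\tau)=\E_{y_1,\ldots,y_s\sim\tau}[\Lambda(y_1,\ldots,y_s)]$ with $\Lambda$ a $k$-local functional.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduce the failure probability to $\delta$ or $\eps$ by repetition. Run the algorithm on the input permuted by a uniform $\gamma\in G$, which does not affect its guarantee. For fixed coins it is a decision tree of bounded depth, so it involves boundedly many indices $a_1,\ldots,a_k$. If samples are numbered in order of first use, it also involves boundedly many samples. Let $c$ be its output truncated to $[0,1]$, or the indicator of rejection.
\end{proof}

\begin{lemma}[Penalty formula]\label{lem:penalty}
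For every input $\mu$, the value $v(\mu)=\min_\tau\big(d(\mu,\tau)+\rej(\tau)\big)$ is within $\eps$ of $d(\mu,\cP)$. This holds both for distributions and for strings.
\end{lemma}

\begin{proof}
A nearest member of $\cP$ gives the upper bound. If $d(\tau,\cP)\le\eps$ then $d(\mu,\tau)\ge d(\mu,\cP)-\eps$. Otherwise $\rej(\tau)\ge1-\eps\ge d(\mu,\cP)-\eps$.
\end{proof}

\subsection{Gowers norms}

Let $V$ be a finite vector space and $f:V\to\mathbb C$. Write $\Delta_hf(x)=f(x+h)\overline{f(x)}$ and $\|f\|_{U^s}^{2^s}=\E_{x,h_1,\ldots,h_s}[\Delta_{h_1}\cdots\Delta_{h_s}f(x)]$. These quantities are nondecreasing in $s$, and $\|f\|_{U^1}=|\E f|$ and $\|f\|_{U^2}^4=\sum_\chi|\hat f(\chi)|^4$; see~\cite{TV06}. Applying the Cauchy--Schwarz inequality once along each of $s$ subspaces $H_1,\ldots,H_s$ gives
\begin{equation}\label{eq:box}
|\E f|^{2^s}\le\E_{x\in V,\ h_i\in H_i}[\Delta_{h_1}\cdots\Delta_{h_s}f(x)].
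\end{equation}
We also use the standard generalized von Neumann inequality. If $s\ge1$, the linear forms $L_0,\ldots,L_s$ in $r$ variables are nonzero and pairwise non-proportional, and $|f_i|\le1$, then
\begin{equation}\label{eq:gvn}
\Big|\E_{z\in V^r}\prod_{i=0}^sf_i(L_i(z))\Big|\le\|f_0\|_{U^s}.
\end{equation}

\section{From strings to distributions}\label{sec:criterion}

Let $b_\mu(j)=\Pr_{x\sim\mu}[x_j=1]$. We call a distribution property \emph{marginal} if membership of $\mu$ depends only on the vector $b_\mu$.

\begin{theorem}\label{thm:criterion}
For a class $\fG$ of transitive groups, the following are equivalent.
\begin{enumerate}
\item[(a)] Every testable sequence of distribution properties, each invariant under a member of $\fG$, is estimable.
\item[(b)] The same holds for sequences of marginal properties.
\item[(c)] The class $\fG$ is tame.
\end{enumerate}
\end{theorem}

The theorem follows from the next two lemmas.

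\begin{lemma}\label{lem:suff}
Let $\fG$ be tame. For all $q$ and $\eps$ there is $Q$ such that every distribution property that is invariant under a member of $\fG$, and has an $\eps$-test with $q$ queries, has a $2\eps$-estimator with $Q$ queries. The same holds for string properties, with $Q$ depending also on the alphabet size.
\end{lemma}

\begin{lemma}\label{lem:nec}
Fix $k,\Sigma,\Gamma$ and $\delta\in(0,1)$. There is $\delta'>0$ such that for every transitive $G$ and every $k$-local $\Lambda$ over $\Sigma\times\Gamma$, some $G$-invariant marginal property $\cP_\Lambda$ satisfies the following.
\begin{enumerate}
\item It has an $\eps$-test whose number of queries depends only on $\eps$ and the fixed parameters.
\item A $\delta'$-estimator for $\cP_\Lambda$ yields a $(2\delta+1/n)$-estimator for $\Lambda_{\min}$ with the same number of queries.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
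Lemma~\ref{lem:suff} shows that (c) implies (a), and (a) clearly implies (b). If (c) fails, there are fixed $k,\Sigma,\Gamma,\delta$ and functionals $\Lambda^i$ such that $\Lambda^i_{\min}$ has no $3\delta$-estimator with $i$ queries. The index set of $\Lambda^i$ must then have more than $i$ elements. By Lemma~\ref{lem:nec}, the sequence $\cP_{\Lambda^i}$ is testable and not estimable.
\end{proof}

\subsection{The distance as the value of a game}

\begin{lemma}\label{lem:game}
Let $\cP$ be a $G$-invariant distribution property with an $\eps$-test making $q$ queries. There are $t,k,C$ depending only on $q$ and $\eps$, and a $(k+1)$-local functional $\Lambda$ of strings $x,y\in\zo^\Omega$ and $Z,W\in(\zo^t)^\Omega$, such that
\[
g(\mu)=\min_Z\ \max_W\ \E_{x\sim\mu}\ \min_y\ \Lambda(x,y,Z,W)
\]
satisfies $|C(2g(\mu)-1)-d(\mu,\cP)|\le3\eps/2$ for every $\mu$.
\end{lemma}

\begin{proof}
Take $s$, $k$ and $\rej$ from Lemma~\ref{lem:canon}, and let $\phi=(\gamma a_1,\ldots,\gamma a_k)$ be the random tuple that $\rej$ reads. Write $\tau|_\phi$ for the marginal of $\tau$ on $\phi$, viewed as a vector of length $2^k$, and put
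\[
\|\tau-\sigma\|^2=\E_\phi\big\|\tau|_\phi-\sigma|_\phi\big\|_2^2 .
\]
This seminorm comes from an inner product, and every distribution has norm at most $1$. We identify a string with its point mass.

Replacing the $s$ samples one at a time shows that $\rej$ is $M$-Lipschitz in this seminorm, where $M=s2^{k/2}$. Put $L=M^2/\eps$. Then $|\rej(\tau)-\rej(\sigma)|\le\eps/4+L\|\tau-\sigma\|^2$. Hence
\[
v_1=\min_\sigma\min_\tau\big(d(\mu,\tau)+\rej(\sigma)+L\|\tau-\sigma\|^2\big)
\]
satisfies $v(\mu)-\eps/4\le v_1\le v(\mu)$, where the upper bound comes from $\sigma=\tau$.

For a further distribution $\rho$, define
\[
h(x,y,\sigma,\rho)=d(x,y)+\rej(\sigma)+L\big(\|y-\sigma\|^2-\|y-\rho\|^2\big).
\]
The expression in parentheses is affine in the point mass $y$. So if $T$ is a coupling of $\mu$ with $\tau$, then
\[
\E_T[h]=\E_T[d(x,y)]+\rej(\sigma)+L\|\tau-\sigma\|^2-L\|\tau-\rho\|^2 .
\]
The maximum over $\rho$ is attained at $\rho=\tau$. Therefore $v_1=\min_\sigma\min_T\max_\rho\E_T[h]$, where $T$ ranges over all distributions of pairs with first marginal $\mu$. For fixed $\sigma$, the quantity $\E_T[h]$ is linear in $T$ and concave in $\rho$, and both range over compact convex sets. The minimax theorem gives
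\begin{equation}\label{eq:minimax}
v_1=\min_\sigma\ \max_\rho\ \E_{x\sim\mu}\ \min_y\ h(x,y,\sigma,\rho).
\end{equation}

For a $t$-tuple $Z$ of binary strings, let $\sigma_Z$ be the uniform distribution over its members. If these are drawn independently from $\sigma$, then $\E\|\sigma-\sigma_Z\|^2\le1/t$. So every distribution is within $t^{-1/2}$ of some $\sigma_Z$. The function $h$ is $(M+4L)$-Lipschitz in each of $\sigma$ and $\rho$. Choose $t$ with $2(M+4L)t^{-1/2}\le\eps/4$. Then restricting~\eqref{eq:minimax} to $\sigma=\sigma_Z$ and $\rho=\sigma_W$ changes its value by at most $\eps/4$.

Finally, $h(x,y,\sigma_Z,\sigma_W)$ is the expectation of a quantity in $[-C,C]$, with $C=2+2L$, that reads $(x,y,Z,W)$ only on $\phi$ and on one more uniform index. Take $\Lambda=(h+C)/(2C)$ and apply Lemma~\ref{lem:penalty}.
\end{proof}

\subsection{Estimating the value of the game (Proof of Lemma~\ref{lem:suff})}

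A \emph{sampled functional of complexity $K$} is a function of a distribution $\mu$ and a string $F$ of the form $\Psi(\mu,F)=\E_{X\sim\mu^K}[\Lambda(X,F)]$, where $\Lambda$ is $K$-local.

\begin{lemma}\label{lem:closure}
Let $\fG$ be tame and $G\in\fG$. If $\Psi(\mu,F,Z)$ is a sampled functional of complexity $K$, then $\min_Z\Psi$ and $\max_Z\Psi$ are everywhere within $\delta$ of sampled functionals of $(\mu,F)$. The complexity of these depends only on $\fG,K,\delta$ and the alphabet sizes.
\end{lemma}

\begin{proof}
By passing to $1-\Psi$ it suffices to treat the minimum. Let $\Gamma$ be the alphabet of $Z$. Let $X=(X^1,\ldots,X^u)$ consist of independent draws from $\mu^K$, and put $\bar\Lambda(X,F,Z)=\frac1u\sum_i\Lambda(X^i,F,Z)$. This is a $K$-local functional over a larger alphabet.

Fix the tuple $\phi$ and the function $c$ used by $\Lambda$, and a value $w\in\Gamma^K$ for $Z|_\phi$. The average of $c(X^i|_\phi,F|_\phi,w)$ over $i$ deviates from its mean by at most $u^{-1/2}$ in expectation. Summing over $w$ and averaging over $(\phi,c)$ gives
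\[
\E_X\max_Z\big|\bar\Lambda(X,F,Z)-\Psi(\mu,F,Z)\big|\le|\Gamma|^Ku^{-1/2}.
\]
Choose $u$ to make this at most $\delta/2$. By tameness and Lemma~\ref{lem:canon}, $\min_Z\bar\Lambda(X,F,Z)$ is within $\delta/2$ of a functional $\Lambda'(X,F)$ of bounded locality. The required sampled functional is $\E_X[\Lambda'(X,F)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Take $\Lambda$ and $C$ from Lemma~\ref{lem:game}, and put $\delta=\eps/(16C)$. By tameness and Lemma~\ref{lem:canon}, $\min_y\Lambda$ is within $\delta$ of a local functional of $(x,Z,W)$. Its expectation over $x\sim\mu$ is a sampled functional of $(\mu,Z,W)$. Apply Lemma~\ref{lem:closure} to remove $W$, and again to remove $Z$. We find that $g(\mu)$ is within $3\delta$ of a sampled functional of $\mu$ alone, of bounded complexity. Estimating this functional to within $\delta$ by repeated sampling gives $d(\mu,\cP)$ to within $3\eps/2+8C\delta=2\eps$.

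For strings, $\frac12(d(F,Z)+\rej(Z))$ is a local functional of $(F,Z)$. Tameness and Lemma~\ref{lem:penalty} complete the proof.
\end{proof}

\subsection{Encoding an optimization problem (Proof of Lemma~\ref{lem:nec})}

The distance of $\mu$ from the set of distributions with marginal vector $b$ is exactly $\E_j|b_\mu(j)-b(j)|$. Indeed, any coupling changes bit $j$ with probability at least $|b_\mu(j)-b(j)|$, and flipping each bit in the required direction with a suitable probability attains this.

Identify $\Sigma$ and $\Gamma$ with initial segments of the nonnegative integers, and put $\eta=\delta/(4(k+1)|\Gamma|)$. Define the \emph{code} of a triple $(\sigma,\beta,z)\in\Sigma\times\zo\times\Gamma$ by
\[
\kappa(\sigma,\beta,z)=(\sigma+\eta\beta+\eta^2z)/|\Sigma| .
\]
Codes lie in $[0,1]$, and those of distinct triples are at least $\eta^2/|\Sigma|$ apart. Let $\mu\in\cP_\Lambda$ if $b_\mu=\kappa(F,B,Z)$ for some strings $F,B,Z$ with $\E_jB(j)\ge\Lambda(F,Z)$. This is a $G$-invariant marginal property.

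\paragraph{Testability.}
Given $\mu$, let $(F,B,Z)(j)$ be a triple whose code is nearest to $b_\mu(j)$, and let $r(j)$ be the distance to that code. Moving to the codes and then raising bits of $B$ shows that
\[
d(\mu,\cP_\Lambda)\le\E r+\max\{0,\Lambda(F,Z)-\E B\}+1/n .
\]
The first two terms vanish on $\cP_\Lambda$. Any one value $b_\mu(j)$ can be approximated, to any constant accuracy and confidence, by reading index $j$ in constantly many samples. If $n<4/\eps$, the test does this for every $j$ and decides directly.

Otherwise, the test first distinguishes $\E r=0$ from $\E r>\eps\eta^2/(100(k+1)|\Sigma|)$, and rejects in the second case. The triple at $j$ can be recovered whenever $r(j)<\eta^2/(4|\Sigma|)$. If the second case does not hold, Markov's inequality shows that this excludes at most an $\eps/(25(k+1))$ fraction of the indices. Each index read by $\Lambda$ is uniform, so the test can estimate $\Lambda(F,Z)-\E B$ to within $\eps/8$. It accepts if the estimate is at most $\eps/8$. Correctness follows from the displayed bound.

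\paragraph{Recovering the optimum.}
Given $F$, let $\mu_F$ be the product distribution with marginals $\kappa(F,0,0)$. A query to a sample of $\mu_F$ can be simulated with one query to $F$. We claim that
\begin{equation}\label{eq:recover}
\Lambda_{\min}(F)\le\frac{|\Sigma|}{\eta}\,d(\mu_F,\cP_\Lambda)\le\Lambda_{\min}(F)+\frac1n+\delta .
\end{equation}
This proves the second item, with $\delta'=\eta\delta/|\Sigma|$.

For the upper bound, keep $F$, take an optimal $Z$, and take $B$ with as few ones as allowed. For the lower bound, consider any member of $\cP_\Lambda$, given by $(F',B,Z)$. After multiplying by $|\Sigma|$, the change in marginal $j$ is at least $\eta B(j)$ if $F'(j)=F(j)$, and at least $1-2\eta\ge\eta(k+1)$ otherwise. Its average is therefore at least
\[
\eta\big(\E B+k\,d(F,F')\big)\ge\eta\big(\Lambda(F',Z)+k\,d(F,F')\big)\ge\eta\Lambda(F,Z).
\]
This proves~\eqref{eq:recover}. \qed

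\section{Alternating groups and the projective line}\label{sec:line}

\begin{definition}[Mixing class]
A class of groups is \emph{mixing} if for all $k$ and $\theta>0$, every member with large enough $n$ satisfies
\[
\Big|\E_{\gamma\in G}\prod_{i=0}^kf_i(\gamma a_i)-\prod_{i=0}^k\E f_i\Big|\le\theta
\]
for all distinct $a_0,\ldots,a_k\in\Omega$ and all $f_i:\Omega\to\mathbb C$ with $|f_i|\le1$.
\end{definition}

The inequality passes from a group to any larger group, by averaging over cosets. The alternating groups are mixing, because they are $(n-2)$-transitive.

\begin{lemma}\label{lem:mixtame}
Every mixing class is tame.
\end{lemma}

\begin{proof}
Merge repeated indices in the definition of $\Lambda$, and expand $c$ into products of indicator functions. For large $n$, mixing shows that $\Lambda$ is uniformly close to the functional $\Lambda^*$ obtained by reading independent uniform indices instead. The function $\Lambda^*_{\min}$ is $k$-Lipschitz and invariant under all permutations. It is therefore a $k$-Lipschitz function of the letter frequencies of $F$ in variation distance, and these can be estimated by sampling.
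\end{proof}

\begin{lemma}\label{lem:line}
The groups $\PSL_2(\F)$, acting on $\Omega=\F\cup\{\infty\}$ for finite fields $\F$, form a mixing class.
\end{lemma}

In the proof, $G=\PSL_2(\F)$ and $T(f_0,\ldots,f_k)=\E_\gamma\prod_if_i(\gamma a_i)$, where the $a_i$ are distinct and $|f_i|\le1$. Gowers norms and Fourier coefficients refer to the restriction to the additive group of $\F$. A quantity is \emph{small} if it is $O(n^{-c})$, with constants that depend only on $k$.

\begin{lemma}\label{lem:linegvn}
We have $|T(f_0,\ldots,f_k)|\le3\|f_0\|_{U^{k+1}}+(k+1)/n$. If $f_0$ is a nontrivial additive character $\chi$ of $\F$, extended by $\chi(\infty)=0$, then $T(f_0,\ldots,f_k)$ is small.
\end{lemma}

\begin{proof}
The group $G$ contains the maps $z\mapsto x+yz$ for all $x$ and all nonzero squares $y$. Compose $\gamma$ with a random such map. Except with probability $(k+1)/n$, all the points $b_i=\gamma a_i$ are finite. The average over $x$ and $y$ is then $\E_{x,y\in\F}\big[w(y)\prod_if_i(x+b_iy)\big]$, where the density $w$ is at most $3$. The forms $y$ and $x+b_iy$ are pairwise non-proportional, so~\eqref{eq:gvn} gives the first claim.

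The value of $T$ is unchanged if every $f_i$ is composed with the element $\iota(z)=-1/z$ of $G$. So it remains to show that $\|\chi\circ\iota\|_{U^s}$ is small for $s=k+1$. Its $2^s$-th power is the average, over $h\in\F^s$ and $z\in\F$, of
\[
\chi\Big(\sum_{\omega\in\zo^s}\frac{\pm1}{z+\omega\cdot h}\Big).
\]
For all but an $O(1/n)$ fraction of the $h$, the poles are distinct and simple. Weil's bound for rational functions~\cite{MM91} then shows that the average over $z$ is $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
By transitivity we may take $a_0=\infty$. Let $\cD_k$ be the convex hull of the functions
\[
\psi(x)=\E\Big[\prod_{i=1}^{l}f_i(\gamma a_i)\ \Big|\ \gamma\infty=x\Big],
\]
where $1\le l\le k$, the $a_i\in\F$ are distinct and $|f_i|\le1$. For such a function, $\E[f_0\psi]=T(f_0,\ldots,f_l)$. The set $\cD_k$ contains the constants of modulus at most $1$. It is closed under complex conjugation and under composition with elements of $G$, in particular with translations.

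Moreover $\cD_k\cdot\cD_{k'}\subseteq\cD_{k+k'}$. To see this, note that two independent elements sending $\infty$ to $x$ can be written as $\gamma$ and $\gamma b$, with $b$ uniform in the stabilizer of $\infty$ and independent of $\gamma$. For each fixed $b$, the product is a function of the displayed form on the points $a_i$ and $ba'_j$, after multiplying the functions at points that coincide.

Let $\psi\in\cD_k$ and put $\psi_0=(\psi-\E_{\F}\psi)/2$, which is also in $\cD_k$. For $1\le s\le k$ and $h\in\F^{s-1}$, the function $\psi_h=\Delta_{h_1}\cdots\Delta_{h_{s-1}}\psi_0$ lies in $\cD_{2^{s-1}k}$. By Lemma~\ref{lem:linegvn}, all of its nontrivial Fourier coefficients are small. Parseval's identity gives
\[
\|\psi_0\|_{U^{s+1}}^{2^{s+1}}=\E_h\sum_\chi|\widehat{\psi_h}(\chi)|^4\le\E_h\big|\E\psi_h\big|^2+\text{small}=\|\psi_0\|_{U^s}^{2^s}+\text{small}.
\]
Since $\|\psi_0\|_{U^1}=0$, it follows that $\|\psi_0\|_{U^{k+1}}$ is small. Now apply the first claim of Lemma~\ref{lem:linegvn} with $f_0=\overline{\psi_0}$. As $\psi_0\in\cD_k$, we obtain that $\E|\psi_0|^2$ is small.

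Thus every $\psi\in\cD_k$ is close to a constant in $L^2$. Hence $T(f_0,\ldots,f_k)$ differs by a small amount from $\E f_0\cdot\E_\gamma\prod_{i\ge1}f_i(\gamma a_i)$, and induction on $k$ finishes the proof.
\end{proof}

\section{Affine groups over a fixed prime field}\label{sec:affine}

\begin{lemma}\label{lem:affine}
For every prime $p$, the groups $\AGL_d(p)$ acting on $\F_p^d$, for $d\ge1$, form a tame class.
\end{lemma}

Fix $p,k,\Sigma,\Gamma$, and write $K=\F_p^k$. For $c:(\Sigma\times\Gamma)^K\to[0,1]$ and a string $F$ on an $\F_p$-vector space $V$, put
\[
\opt_c(F)=\min_{Z:V\to\Gamma}\ \E_A\big[c((F,Z)\circ A)\big],
\]
where $A:K\to V$ is a uniformly random affine map.

\begin{lemma}[Lifting]\label{lem:lift}
For every $\delta>0$ and all large enough $m$, the following holds for all $V$ of dimension at least $m$, all $c$ and all $F:V\to\Sigma$. If $B:\F_p^m\to V$ is a uniformly random affine map, then $\opt_c(F)\le\E_B[\opt_c(F\circ B)]+\delta$.
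\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
Let $d\ge k$. Any $k$ points of $\F_p^d$ lie in the image of an injective affine map from $K$. Composing it with a uniform $\gamma$ gives a uniform injective affine map, and $A$ is injective except with probability $p^{k-d}$. So for every $k$-local $\Lambda$ there is $c$ with $|\Lambda_{\min}-\opt_c|\le p^{k-d}$. Restricting an optimal $Z$ shows that $\E_B[\opt_c(F\circ B)]\le\opt_c(F)+p^{k-m}$, and Lemma~\ref{lem:lift} gives the opposite bound. The estimator averages $\opt_c(F\circ B)$ over several maps $B$, with $p^m$ queries for each.
\end{proof}

\subsection{Regular groups of polynomials}

We prove Lemma~\ref{lem:lift} by contradiction, so we work with sequences. Fix a non-principal ultrafilter on an infinite set of integers $m$. For the rest of this section, a space is a sequence of $\F_p$-vector spaces whose dimensions tend to infinity, and a function on it is a sequence of functions. Identities are required to hold for a set of $m$ in the ultrafilter, $\lim$ is the limit along the ultrafilter, and \emph{bounded} means bounded independently of $m$. Put $D=p^k$ and $\ee(t)=\exp(2\pi it)$.

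Let $\partial_hP(x)=P(x+h)-P(x)$. A function $P:V\to\mathbb R/\mathbb Z$ is a \emph{polynomial of degree at most $j$} if all its $(j+1)$-fold differences vanish. The zero polynomial has degree $-\infty$. For $j\ge1$, the $j$-fold difference $d^jP(v_1,\ldots,v_j)$ of such a polynomial is a multilinear form, and $\|\ee(P)\|_{U^j}^{2^j}=\E[\ee(d^jP)]$. We say that a polynomial of degree at most $j$ is
\begin{itemize}
\item \emph{$j$-uniform} if $\lim\|\ee(P)\|_{U^j}=0$, in which case its degree is exactly $j$;
\item \emph{$j$-reducible} if it is a function of boundedly many polynomials of degree less than $j$.
\end{itemize}
Multiplying a polynomial of $p$-power order by an integer prime to $p$ affects neither its degree nor its uniformity.

\begin{theorem}[{Tao and Ziegler~\cite[Lemma 1.7 and Theorems 1.11, 1.20, 4.2]{TZ12}}]\label{thm:tz}
Let $P$ have degree at most $j$, where $j\ge1$.
\begin{enumerate}
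\item $\deg(pP)\le\max\{j-p+1,0\}$, and $P=pP'$ for some $P'$ of degree at most $j+p-1$.
\item For every $\theta>0$ there is $\theta'>0$ such that any $f$ with $|f|\le1$ and $\|f\|_{U^{D+1}}\ge\theta$ satisfies $|\E[f\,\ee(-R)]|\ge\theta'$ for some polynomial $R$ of degree at most $D$.
\item If $P$ is not $j$-uniform, then it is $j$-reducible.
\item If $P$ is $j$-reducible, then $P=pP'$ for some $(j+p-1)$-reducible $P'$.
\end{enumerate}
\end{theorem}

\begin{definition}[Regular group]
A finite group $\cR$ of polynomials of degree at most $D$ is \emph{regular} if every nonzero $R\in\cR$ has degree at least $1$ and is $(\deg R)$-uniform. Evaluation defines a map $\ev_\cR$ from $V$ to the dual group $\widehat\cR$. Its level sets are the \emph{atoms} of $\cR$.
\end{definition}

A regular group contains no nonzero constant. By Theorem~\ref{thm:tz}(1) it is therefore a $p$-group, and its elements satisfy $\deg(pR)\le\deg R-p+1$.

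\begin{lemma}[Generic roots]\label{lem:root}
Let $\cR$ be regular, let $1\le j\le D$, and let $R_0\in\cR$ have degree at most $j-p+1$. There is $P$ with $pP=R_0$ such that $\langle\cR,P\rangle$ is regular, and $\deg(aP+R)=\max\{j,\deg R\}$ whenever $R\in\cR$ and $p\nmid a$.
\end{lemma}

\begin{proof}
Take any $P_0$ of degree at most $j$ with $pP_0=R_0$. Let $P=P_0+C$, where $C$ is a uniformly random polynomial of degree at most $j$ with values in $\frac1p\mathbb Z/\mathbb Z$. If $v_1,\ldots,v_j$ are linearly independent, then $d^jC(v_1,\ldots,v_j)$ is uniform. So if $p\nmid a$ and $\deg R\le j$, the expectation of $\|\ee(aP+R)\|_{U^j}^{2^j}$ is at most the probability that $j$ random vectors are dependent, which tends to $0$. There are boundedly many such elements $aP+R$, so some choice of $C$ makes all of them $j$-uniform. If $\deg R>j$, then $aP+R$ has the same degree and the same top difference as $R$.
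\end{proof}

\begin{lemma}[Regularization]\label{lem:regularize}
For every regular $\cR$ and every $P$ of degree at most $D$, there is a regular group containing $\cR$ on whose atoms $P$ is constant.
\end{lemma}

\begin{proof}
We use induction on a bound $j$ for the degree of $P$, the case $j=0$ being trivial. Put $j_t=j-t(p-1)$. Call $t\ge0$ \emph{admissible} if some regular $\cR'\supseteq\cR$ contains an element $R$ of degree at most $j$ for which $p^t(P+R)$ is constant or $j_t$-reducible. Every $t$ with $j_t\le0$ is admissible. Let $s$ be the least admissible value, with witnesses $\cR'$ and $R$. Then $j_t\ge1$ for all $t<s$.

There is a $j$-reducible polynomial $L$ such that $p^sL=p^s(P+R)$, and such that $p^tL$ is $j_t$-reducible for every $t<s$. If $p^s(P+R)$ is constant, take $L$ constant. Otherwise apply Theorem~\ref{thm:tz}(4) $s$ times. Put $P'=P+R-L$, so that $p^sP'=0$.

We claim that $\langle\cR',P'\rangle$ is regular. Up to multiplication by an integer prime to $p$, every element outside $\cR'$ has the form $p^tP'+R'$ with $t<s$ and $R'\in\cR'$. If $\deg R'>j_t$, this element has the same degree and top difference as $R'$. Otherwise its degree is at most $j_t$, and we show that it is $j_t$-uniform. If not, it is $j_t$-reducible by Theorem~\ref{thm:tz}(3), and then so is $p^t(P+R)+R'$. Applying Lemma~\ref{lem:root} $t$ times gives $R'=p^tR''$, where $R''$ has degree at most $j$ and lies in a regular group containing $\cR'$. Thus $p^t(P+R+R'')$ is $j_t$-reducible, contradicting the choice of $s$.

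Finally, $P=P'-R+L$, and $L$ is a function of boundedly many polynomials of degree less than $j$. Apply the induction hypothesis to these in turn, starting from $\langle\cR',P'\rangle$.
\end{proof}

\begin{lemma}[Extension]\label{lem:extend}
Let $\cR\subseteq\cS$ be regular groups on a space $U$. Every degree-preserving isomorphism $\iota$ from $\cR$ onto a regular group on a space $V$ extends to a degree-preserving isomorphism from $\cS$ onto a regular group on $V$.
\end{lemma}

\begin{proof}
By induction we may assume that $\cR$ has index $p$ in $\cS$. Let $P$ be an element of $\cS\setminus\cR$ of least degree $j$. By minimality, $\deg(aP+R)=\max\{j,\deg R\}$ whenever $R\in\cR$ and $p\nmid a$. Also $pP\in\cR$ has degree at most $j-p+1$. Send $P$ to the root of $\iota(pP)$ that Lemma~\ref{lem:root} provides for this $j$. The resulting homomorphism preserves degrees, so it is injective.
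\end{proof}

\subsection{Equidistribution and decomposition}

\begin{lemma}[Equidistribution]\label{lem:equi}
If $\cR$ is regular, then the limiting distribution of $\ev_\cR\circ A\in\widehat\cR^K$ depends only on the abstract group $\cR$ and its degree function.
\end{lemma}

\begin{proof}
Write $A(\omega)=x+\omega\cdot h$ with $(x,h)\in V^{k+1}$. The values of a function on $\{0,\ldots,p-1\}^k$ are related to its iterated differences at $0$ by a unitriangular integer matrix. So every Fourier coefficient of our distribution has the form $\E[\ee(\Theta)]$, where
\[
\Theta(x,h)=\sum_{\alpha\in\{0,\ldots,p-1\}^k}\partial_{h_1}^{\alpha_1}\cdots\partial_{h_k}^{\alpha_k}R_\alpha(x),\qquad R_\alpha\in\cR .
\]
Terms with $\deg R_\alpha<|\alpha|=\sum_i\alpha_i$ vanish, and we discard them. If no term remains, the coefficient is $1$. We show that otherwise its limit is $0$, which proves the lemma.

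Let $j\ge1$ be the largest degree of a remaining $R_\alpha$. Among the indices attaining it, choose $\alpha$ to be minimal in the coordinatewise order. The polynomial $\Theta$ has degree at most $j$ on $V^{k+1}$. Evaluate $d^j\Theta$ on vectors $v_1,\ldots,v_j$, of which $\alpha_i$ lie in the copy of $V$ belonging to $h_i$, and the other $j-|\alpha|$ lie in the copy belonging to $x$. On these vectors, the $j$-fold difference of $R(x+\omega\cdot h)$ equals $\omega^\alpha d^jR(v_1,\ldots,v_j)$.

The term with index $\beta$ therefore contributes $d^jR_\beta(v_1,\ldots,v_j)$ times the $\beta$-th difference of the monomial $\omega^\alpha$ at $0$. This factor is zero unless $\beta\le\alpha$. If $\beta\le\alpha$ and $\beta\ne\alpha$, then $d^jR_\beta=0$ by minimality. What is left is $\alpha_1!\cdots\alpha_k!\,d^jR_\alpha$, and its coefficient is prime to $p$. By~\eqref{eq:box}, $|\E[\ee(\Theta)]|\le\|\ee(R_\alpha)\|_{U^j}$, which tends to $0$.
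\end{proof}

A \emph{random string} is a function $H$ from $V$ to the probability vectors on an alphabet. Ordinary strings are a special case. Put $\|H\|_1=\lim\E_x\sum_\sigma|H_\sigma(x)|$, and let $\nu(H)$ be the limiting distribution of the pattern obtained by choosing $A$ and then drawing, independently for each $\omega\in K$, a letter from $H(A\omega)$. Call a bounded vector-valued function \emph{negligible} if the $U^{D+1}$ norm of each component tends to $0$. Replacing one position at a time, and using~\eqref{eq:gvn}, gives
\begin{equation}\label{eq:count}
\|\nu(H)-\nu(H')\|_{\ell_1}\le p^k\|H-H'\|_1,\qquad\text{and}\qquad\nu(H)=\nu(H')\ \text{ if $H-H'$ is negligible.}
\end{equation}
A negligible function stays negligible when multiplied by a bounded function of $\ev_\cR$. Indeed, such a multiplier is a bounded combination of the phases $\ee(R)$ with $R\in\cR$, and multiplication by these preserves the $U^{D+1}$ norm.

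\begin{lemma}[Decomposition]\label{lem:decomp}
For every string $H$, every regular $\cR_0$ and every $\eta>0$, there are a regular $\cR\supseteq\cR_0$ and random strings $\tilde H$ and $\bar H$ such that $H-\tilde H$ is negligible, $\|\tilde H-\bar H\|_1\le\eta$, and $\bar H$ is a function of $\ev_\cR$.
\end{lemma}

\begin{proof}
The \emph{energy} of a regular group $\cR$ is $\lim\|\E[H\mid\cR]\|_2^2\in[0,1]$, where we condition on the atoms. Choose $\cR\supseteq\cR_0$ with energy so close to the supremum that $\|\E[H\mid\cR']-\E[H\mid\cR]\|_1<\eta$ for every regular $\cR'\supseteq\cR$. This is possible by Pythagoras' theorem and Cauchy--Schwarz. Put $\bar H=\E[H\mid\cR]$.

For every $i$ there is a regular $\cR_i\supseteq\cR$ such that all components of $H-\E[H\mid\cR_i]$ have limiting $U^{D+1}$ norm less than $1/i$. Otherwise Theorem~\ref{thm:tz}(2) and Lemma~\ref{lem:regularize} would let us raise the energy indefinitely, by a fixed amount each time. For each $m$, take the largest $i\le m$ for which both this bound and the $L^1$ bound above hold at $m$, and let $\tilde H=\E[H\mid\cR_i]$ there. If there is no such $i$, let $\tilde H=\bar H$ there. This index tends to infinity, so $H-\tilde H$ is negligible.
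\end{proof}

\subsection{Lifting an optimal string (Proof of Lemma~\ref{lem:lift})}

Suppose that the lemma fails for some $\delta$ and infinitely many $m$. We obtain sequences $V$, $c$ and $F$. Put $U=\F_p^m$ and $\eta=\delta/(10p^k)$. Decompose $F$ by Lemma~\ref{lem:decomp}, obtaining $\cR$, $\tilde F$ and $\bar F=\varphi(\ev_\cR)$.

\paragraph{Choosing the subspace.}
With probability at least $\delta/2$ we have
\begin{equation}\label{eq:gap}
\opt_c(F\circ B)\le\opt_c(F)-\delta/2 .
\end{equation}
A random $B$ maps a cube with independent sides to a uniformly random cube. So for bounded $f$ and fixed $j$, we have $\E_B\|f\circ B\|_{U^j}^{2^j}=\|f\|_{U^j}^{2^j}+O(p^{-m})$. The points $B(u)$ are also uniform and pairwise independent. By the inequalities of Markov and Chebyshev, we can fix $B$ satisfying~\eqref{eq:gap} and the following three conditions:
\begin{itemize}
\item The map $R\mapsto R\circ B$ is a degree-preserving isomorphism from $\cR$ onto a regular group on $U$.
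\item The function $(F-\tilde F)\circ B$ is negligible.
\item $\|(\tilde F-\bar F)\circ B\|_1\le\eta$.
\end{itemize}

\paragraph{The structure of the optimum.}
Let $Z$ attain $\opt_c(F\circ B)$, and let $H=(F\circ B,Z)$. Decompose $H$ by Lemma~\ref{lem:decomp}, obtaining a regular $\cS\supseteq\cR\circ B$ and $\bar H=\kappa(\ev_\cS)$. For each argument, $\kappa$ is a distribution on $\Sigma\times\Gamma$. Write it as $\kappa(\sigma,z)=\kappa_1(\sigma)\kappa_2(z\mid\sigma)$. We regard $\varphi$ as a function on $\widehat\cS$, by restriction to $\cR\circ B$.

Each of $\varphi(\ev_\cS)$ and $\kappa_1(\ev_\cS)$ differs from $F\circ B$ by a negligible function plus a function of norm at most $\eta$. Multiply each component of their difference by its sign, which is a function of $\ev_\cS$, and average. The negligible part contributes nothing in the limit, so
\begin{equation}\label{eq:marg}
\|\varphi(\ev_\cS)-\kappa_1(\ev_\cS)\|_1\le2\eta .
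\end{equation}

\paragraph{The lift.}
By Lemma~\ref{lem:extend}, the map $R\circ B\mapsto R$ extends to a degree-preserving isomorphism from $\cS$ onto a regular group on $V$. Let $\ev':V\to\widehat\cS$ be the resulting evaluation map. Then $\varphi(\ev')=\bar F$. By Lemma~\ref{lem:equi}, inequality~\eqref{eq:marg} also holds with $\ev'$ in place of $\ev_\cS$, and $\nu(\kappa(\ev'))=\nu(\bar H)$.

For a random string $Y$ over $\Sigma$ on $V$, let $Y^+$ be the random string over $\Sigma\times\Gamma$ that gives $(\sigma,z)$ the probability $Y_\sigma(x)\,\kappa_2(z\mid\sigma)$ at $x$, where $\kappa_2$ is evaluated at $\ev'(x)$. Then $F^+-\tilde F^+$ is negligible, $\|\tilde F^+-\bar F^+\|_1\le\eta$, and $\|\bar F^+-\kappa(\ev')\|_1\le2\eta$. Applying~\eqref{eq:count} on both spaces gives
\[
\|\nu(F^+)-\nu(H)\|_{\ell_1}\le3p^k\eta+\|\nu(\bar H)-\nu(H)\|_{\ell_1}\le4p^k\eta<\delta/2 .
\]
Draw the letters of $F^+$ independently at all points of $V$. The result is a pair $(F,Z')$. Since $A$ is injective with probability tending to $1$, the expected pattern distribution of this pair tends to $\nu(F^+)$. Some outcome therefore shows that $\lim\opt_c(F)<\lim\opt_c(F\circ B)+\delta/2$, contradicting~\eqref{eq:gap}. \qed

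\section{A doubly transitive counterexample}\label{sec:two}

The group $\AGL_1(\F)$ of maps $x\mapsto ax+b$ with $a\ne0$ is $2$-transitive on $\F$.

\begin{theorem}\label{thm:two}
There are constants $\delta_0,c_0>0$ and an infinite sequence of fields $\F$ of characteristic $2$ such that, with $\Omega=\F$ and $n=|\F|$, the following exist:
\begin{enumerate}
\item a testable sequence of $\AGL_1(\F)$-invariant string properties over a $12$-letter alphabet;
\item a testable sequence of $\AGL_1(\F)$-invariant distribution properties.
\end{enumerate}
For both sequences, every $\delta_0$-estimator makes $\Omega((\log\log n)^{c_0})$ queries.
\end{theorem}

\subsection{Storing bits in a quadratic form}

Let $d=p_1\cdots p_N$ be the product of the first $N$ odd primes, and let $\F=\F_{2^d}$. Fix $\lambda_j\in\F_{2^{p_j}}\setminus\F_2$ for each $j$. For $w\in\zo^N$, let $i(w)\in\mathbb Z_d$ be congruent to $w_j$ modulo $p_j$ for every $j$. For $\theta\in\F$, define
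\[
f_{w,\theta}(x)=\Tr\big(\theta x^{1+2^{i(w)}}\big)\in\F_2 .
\]
A \emph{$j$-probe} of a function $f:\F\to\F_2$ picks $z,x,y\in\F$ uniformly and returns the sum of the values of $f$ at the six points
\[
z+\lambda_jx,\quad z+y,\quad z+\lambda_jx+y,\quad z+x,\quad z+\lambda_jy,\quad z+x+\lambda_jy .
\]
The distribution of this tuple is invariant under $\AGL_1(\F)$. Any two of its points coincide with probability $1/n$.

\begin{lemma}\label{lem:probe}
Let $\theta\ne0$. A $j$-probe of $f_{w,\theta}$ always returns $0$ if $w_j=0$, and returns $1$ with probability at least $1/4$ if $w_j=1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism $x\mapsto x^{2^{i(w)}}$. The bilinear form associated with $f_{w,\theta}$ is $B(x,y)=\Tr(\theta(x^\sigma y+xy^\sigma))$. The probe returns
\[
B(\lambda_jx,y)+B(x,\lambda_jy)=\Tr\big(\theta'(x^\sigma y+xy^\sigma)\big),\qquad\theta'=\theta(\lambda_j^\sigma+\lambda_j).
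\]
If $w_j=0$ then $\sigma$ fixes $\lambda_j$, so $\theta'=0$. If $w_j=1$ then $\lambda_j^\sigma=\lambda_j^2$, so $\theta'\ne0$. In that case the form equals $\Tr\big(y(\theta'x^\sigma+(\theta'x)^{\sigma^{-1}})\big)$. Since $d$ is odd and $\sigma\ne1$, we have $\sigma\ne\sigma^{-1}$, so the form is nonzero by the linear independence of automorphisms. A nonzero bilinear form over $\F_2$ equals $1$ with probability at least $1/4$.
\end{proof}

We use the existence of PCPs of proximity~\cite{BGHSV06,DR06} in the following form. Fix a proximity parameter. Every set of words recognized by a polynomial-size circuit has a non-adaptive verifier that reads a constant number $r$ of distinct bits from the word and from a proof of polynomial length. For a word in the set, some proof is always accepted. For a word far from the set, every proof is rejected with probability at least $1/2$.

Let $E:\F_2^\ell\to\F_2^{O(\ell)}$ be a linear code of constant relative distance. Take such a verifier for the set of words $(E(\alpha),E(\beta))$ with $\alpha\cdot\beta=0$. The words with $\alpha\cdot\beta=1$ are far from this set. Pad words and proofs with zeros to a common length $N=\ell^{O(1)}$, and write $w(\alpha,\beta)$ for the padded word. Since $\log\log n=O(N\log N)$, we have $\ell\ge(\log\log n)^{\Omega(1)}$. From now on $\ell$ is large.

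\begin{lemma}\label{lem:ip}
Suppose that an algorithm queries $f_{w(\alpha,\beta),\theta}$ and outputs $\alpha\cdot\beta$ with probability at least $2/3$, for all $\alpha,\beta$ and all $\theta\ne0$. Then it makes $\Omega(\sqrt\ell)$ queries.
\end{lemma}

\begin{proof}
Choose $\alpha,\beta$ and $\theta\in\F$ uniformly. If the algorithm makes $Q$ queries, then some $\pm1$-valued decision tree of depth $Q$ has correlation at least $1/4$ with $(-1)^{\alpha\cdot\beta}$. The tree is a linear combination of parities of sets $S\subseteq\F$ with $|S|\le Q$, with coefficients of total absolute value at most $2^Q$.

Averaged over $\theta$, the parity of $S$ becomes the indicator of $\sum_{x\in S}x^{1+2^i}=0$. Here $i=i(w(\alpha,\beta))$ splits as $i_1(\alpha)+i_2(\beta)$. Applying the automorphism $x\mapsto x^{2^{-i_2(\beta)}}$ turns the condition into $u_\alpha\cdot v_\beta=0$, where
\[
u_\alpha=\big(x^{2^{i_1(\alpha)}}\big)_{x\in S},\qquad v_\beta=\big(x^{2^{-i_2(\beta)}}\big)_{x\in S}.
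\]

Choose $\alpha_1,\ldots,\alpha_t$ independently and uniformly, and let $W_\beta$ be the span of those $u_{\alpha_j}$ that are orthogonal to $v_\beta$. Among any $t+1$ vectors in $\F^S$, at most $Q$ are orthogonal to $v_\beta$ and lie outside the span of the other orthogonal ones. By symmetry, we can fix the $\alpha_j$ so that the events $u_\alpha\cdot v_\beta=0$ and $u_\alpha\in W_\beta$ differ with probability at most $Q/(t+1)$.

The space $W_\beta$ takes at most $(t+1)^Q$ values. So the second event is a disjoint union of that many product sets of pairs $(\alpha,\beta)$. By Lindsey's lemma, the indicator of a product set has correlation at most $2^{-\ell/2}$ with $(-1)^{\alpha\cdot\beta}$. Therefore
\[
\frac14\le2^Q\Big(\frac Q{t+1}+(t+1)^Q2^{-\ell/2}\Big).
\]
Taking $t+1=8Q2^Q$ gives $\ell=O(Q^2)$.
\end{proof}

\subsection{The hard properties (Proof of Theorem~\ref{thm:two})}

Choose a constant $r_1$ with $r(3/4)^{r_1}\le0.01$. Put $\eta=1/(6rr_1)$ and $\rho=\eta/100$, and choose a constant $r_2$ with $r(1-\rho^6/4)^{r_2}\le0.01$.

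For $f:\F\to\F_2$ and $g:\F\to\{0,1,\perp\}$, let $\Theta(f,g)$ be the probability that the verifier rejects when its queries are answered as follows, with all probes independent.
\begin{itemize}
\item Bit $j$ of the word is the OR of $r_1$ $j$-probes of $f$.
\item Bit $j$ of the proof is the OR of $r_2$ $j$-probes of $g$, where a probe that meets $\perp$ returns $0$.
\end{itemize}
Then $\Theta$ is an $O(1)$-local functional for $\AGL_1(\F)$, and it is $(1/\eta)$-Lipschitz in $f$.

Let $f=f_{w(\alpha,\beta),\theta}$ with $\theta\ne0$. By Lemma~\ref{lem:probe}, all answers about the word are correct with probability at least $0.99$.

Suppose that $\alpha\cdot\beta=1$. For any $g$, the answers about the proof are independent bits, so they are distributed as if read from a random proof. Hence
\begin{equation}\label{eq:no}
\Theta(f,g)\ge0.49\quad\text{for every }g.
\end{equation}

Suppose that $\alpha\cdot\beta=0$, and let $\pi$ be a correct proof. Form $g$ from $f_{\pi,1}$ by keeping each value independently with probability $\rho$, and replacing it by $\perp$ otherwise. The points probed in $g$ are distinct except with probability $O(1/n)$, and distinct points are erased independently. By the choice of $r_2$, we get $\E_g[\Theta(f,g)]\le0.02+O(1/n)$. So some $g$ satisfies
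\begin{equation}\label{eq:yes}
\Pr_x[g(x)\ne\perp]+\eta\,\Theta(f,g)+1/n\le0.04\,\eta .
\end{equation}

\paragraph{Distributions.}
By~\eqref{eq:no} and~\eqref{eq:yes}, $\Theta_{\min}(f)$ is at least $0.49$ or at most $0.04$, according to the value of $\alpha\cdot\beta$. Apply Lemma~\ref{lem:nec} to $\Theta$ with $\delta=0.1$. The properties $\cP_\Theta$ form a testable sequence, and a $\delta'$-estimator for them computes $\alpha\cdot\beta$. Lemma~\ref{lem:ip} gives the lower bound.

\paragraph{Strings.}
Let $\cP$ consist of the strings $(f,g,b)$ over $\F_2\times\{0,1,\perp\}\times\zo$ that satisfy $\E_xb(x)\ge\eta\,\Theta(f,g)$. This property is invariant. Raising bits of $b$ shows that the distance from $\cP$ is at most $\max\{0,\eta\Theta-\E b\}+1/n$. So $\cP$ has an $\eps$-test with $O(1/\eps^2)$ queries: estimate $\eta\Theta-\E b$, or read everything if $n<2/\eps$.

Consider the input $(f,\perp,0)$, with $f$ as above. If $\alpha\cdot\beta=0$, its distance from $\cP$ is at most $0.04\eta$ by~\eqref{eq:yes}. If $\alpha\cdot\beta=1$, let $(f',g,b)\in\cP$ be at distance $\Delta$ from it. By~\eqref{eq:no} and the Lipschitz bound,
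\[
\Delta\ge\E b\ge\eta\,\Theta(f',g)\ge0.49\eta-\Delta ,
\]
so $\Delta\ge0.245\eta$. An $(\eta/10)$-estimator therefore computes $\alpha\cdot\beta$, and Lemma~\ref{lem:ip} applies again. \qed

\section{The estimation theorem}\label{sec:main}

\begin{theorem}\label{thm:three}
For all $q$ and $\eps>0$ there is $Q$ such that the following holds for every finite $3$-transitive group $G$. If a $G$-invariant distribution property has an $\eps$-test with $q$ queries, then it has a $2\eps$-estimator with $Q$ queries. The same holds for string properties, with $Q$ depending also on the alphabet size. Both statements also hold for the groups $\AGL_d(p)$, with $Q$ depending on the prime $p$ but not on $d$.
\end{theorem}

\begin{proof}
By the classification of multiply transitive groups~\cite[Sections 7.3 and 7.4]{Cam99}, a $3$-transitive group on $n>24$ points satisfies one of the following:
\begin{enumerate}
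\item it contains the alternating group;
\item it contains $\PSL_2(\F)$ acting on the projective line, where $|\F|=n-1$;
\item it is $\AGL_d(2)$ acting on $\F_2^d$.
\end{enumerate}
The first two classes are tame by Lemmas~\ref{lem:mixtame} and~\ref{lem:line}, and the third by Lemma~\ref{lem:affine}. Hence the class of all $3$-transitive groups is tame, and Lemma~\ref{lem:suff} applies. The last statement follows from Lemmas~\ref{lem:affine} and~\ref{lem:suff}.
\end{proof}

Together with Theorem~\ref{thm:two}, this shows that $t$-transitive invariance forces testability to imply estimability if and only if $t\ge3$. We leave open which classes of $2$-transitive groups are tame, and how large the gap can be for those that are not. We also do not know whether a class must be tame when, for each $k$, its groups have boundedly many orbits on $k$-tuples.

\begin{thebibliography}{CFGLMS24}

\bibitem[BFHHL13]{BFHHL13} A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami and S. Lovett. Every locally characterized affine-invariant property is testable. \emph{STOC}, 2013.

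\bibitem[BFLR20]{BFLR20} O. Ben-Eliezer, E. Fischer, A. Levi and R. D. Rothblum. Hard properties with (very) short PCPPs and their applications. \emph{ITCS}, 2020.

\bibitem[BGHSV06]{BGHSV06} E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan and S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36, 2006.

\bibitem[BMSS11]{BMSS11} E. Ben-Sasson, G. Maatouk, A. Shpilka and M. Sudan. Symmetric LDPC codes are not necessarily locally testable. \emph{CCC}, 2011.

\bibitem[Cam99]{Cam99} P. J. Cameron. \emph{Permutation Groups}. Cambridge University Press, 1999.

\bibitem[CFGLMS24]{CFGLMS24} S. Chakraborty, E. Fischer, A. Ghosh, A. Levi, G. Mishra and S. Sen. Testing vs estimation for index-invariant properties in the Huge Object model. arXiv:2412.02235, 2024.

\bibitem[CFGMS23]{CFGMS23} S. Chakraborty, E. Fischer, A. Ghosh, G. Mishra and S. Sen. Testing of index-invariant properties in the Huge Object model. \emph{COLT}, 2023.

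\bibitem[CS26]{CS26} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.

\bibitem[DR06]{DR06} I. Dinur and O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.} 36, 2006.

\bibitem[FF06]{FF06} E. Fischer and L. Fortnow. Tolerant versus intolerant testing for Boolean properties. \emph{Theory of Computing} 2, 2006.

\bibitem[FN07]{FN07} E. Fischer and I. Newman. Testing versus estimation of graph properties. \emph{SIAM J. Comput.} 37, 2007.

\bibitem[GKS23]{GKS23} L. Gishboliner, N. Kushnir and A. Shapira. Testing versus estimation of graph properties, revisited. arXiv:2305.05487, 2023.

\bibitem[GR23]{GR23} O. Goldreich and D. Ron. Testing distributions of huge objects. \emph{TheoretiCS} 2, 2023.

\bibitem[GT08]{GT08} B. Green and T. Tao. The primes contain arbitrarily long arithmetic progressions. \emph{Ann. of Math.} 167, 2008.

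\bibitem[HL13]{HL13} H. Hatami and S. Lovett. Estimating the distance from testable affine-invariant properties. \emph{FOCS}, 2013.

\bibitem[JKKO17]{JKKO17} F. Joos, J. Kim, D. K\"uhn and D. Osthus. A characterization of testable hypergraph properties. \emph{FOCS}, 2017.

\bibitem[KS08]{KS08} T. Kaufman and M. Sudan. Algebraic property testing: the role of invariance. \emph{STOC}, 2008.

\bibitem[LV13]{LV13} L. Lov\'asz and K. Vesztergombi. Non-deterministic graph property testing. \emph{Combin. Probab. Comput.} 22, 2013.

\bibitem[MM91]{MM91} C. J. Moreno and O. Moreno. Exponential sums and Goppa codes: I. \emph{Proc. Amer. Math. Soc.} 111, 1991.

\bibitem[Pel19]{Pel19} S. Peluse. On the polynomial Szemer\'edi theorem in finite fields. \emph{Duke Math. J.} 168, 2019.

\bibitem[PRR06]{PRR06} M. Parnas, D. Ron and R. Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. System Sci.} 72, 2006.

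\bibitem[Sud10]{Sud10} M. Sudan. Invariance in property testing. In \emph{Property Testing: Current Research and Surveys}, Springer, 2010.

\bibitem[TiZ20]{TiZ20} J. Tidor and Y. Zhao. Testing linear-invariant properties. \emph{FOCS}, 2020.

\bibitem[TV06]{TV06} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem[TZ12]{TZ12} T. Tao and T. Ziegler. The inverse conjecture for the Gowers norm over finite fields in low characteristic. \emph{Ann. Comb.} 16, 2012. arXiv:1101.1469.

\end{thebibliography}
\end{document}
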